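\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\hf}{\tfrac12}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}{Condition}

\title{A short proof of the classification of vertex operator algebras
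of OZ-type generated by Ising vectors of $\sigma$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang, Lam and Yamauchi that lists the
vertex operator algebras of OZ-type generated by Ising vectors of $\sigma$-type
and shows that they are unitary. Simplicity and uniqueness are obtained for all
types at once, by comparing the conformal weight with the class sum of the
$\sigma$-involutions.
\end{abstract}

\section{Introduction}

This article gives a new proof of the main theorem of Jiang, Lam and Yamauchi
\cite{JLY2}. A vertex operator algebra (VOA) $V=\bigoplus_{n\ge0}V_n$ over $\C$
is \emph{of OZ-type} when $V_0=\C\vac$ and $V_1=0$. Such a VOA has exactly one
invariant bilinear form with $(\vac|\vac)=1$ \cite{Li}, and a real form is
\emph{compact} if this form is positive definite on it. We write $\la S\ra$ for
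the vertex subalgebra generated by a subset $S$.

An \emph{Ising vector} is a Virasoro vector $e\in V_2$ with
$\la e\ra\cong L(\hf,0)$. As an $\la e\ra$-module, $V$ is then a direct sum of
copies of $L(\hf,0)$, $L(\hf,\hf)$ and $L(\hf,\frac1{16})$ \cite{DMZ}, and $e$ is
\emph{of $\sigma$-type} if the last module is absent. In that case the map
$\sigma_e$ that is $1$ on the copies of $L(\hf,0)$ and $-1$ on those of
$L(\hf,\hf)$ is an automorphism of $V$ \cite{Mi}. We denote the set of Ising
vectors of $\sigma$-type by $E_V$, and the group generated by their involutions
by $G_V$. The pair $(V,G_V)$ is \emph{indecomposable} if $E_V$ is non-empty and
is not the union of two non-empty orthogonal subsets.\footnote{For the VOAs of
Theorem \ref{thm:main} this means that the $\sigma_e$ form one conjugacy class,
except that the higher tensor powers of $L(\hf,0)$, where every $\sigma_e$ is
trivial, count as decomposable.}

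Matsuo \cite{Ma} found the possible groups under the assumption of unitarity and
realized each of them inside a lattice VOA. Building on work of Jiang and Lin
\cite{JL}, the paper \cite{JLY1} showed that a simple VOA generated by $E_V$ is
determined by its Griess algebra, and that simplicity is automatic for symmetric
groups. The assumptions of simplicity and unitarity were removed in \cite{JLY2},
with the following result. The VOAs in the statement are described in Section
\ref{sec:ex}. The natural module $F_n$ of $\fs_n$ is $2^{n-1}$ for odd $n$ and
$2^{n-2}$ for even $n$.

\begin{mthm}[\cite{JLY2}]\label{thm:main}
Suppose that a VOA $V$ of OZ-type is generated by $E_V$. Then $G_V$ is finite,
$V$ is simple, and $E_V$ generates over $\R$ a compact real form of $V$. In
particular $V$ is unitary. The indecomposable pairs $(V,G_V)$ are exactly
\begin{gather*}
(K(A_1,2),1),\quad (K(A_n,2),\fs_{n+1})\ (n\ge2),\quad
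(V_{\sqrt2A_n}^+,F_{n+1}{:}\fs_{n+1})\ (n\ge2),\\
(V_{\sqrt2D_n}^+,F_n^2{:}\fs_n)\ (n\ge4),\quad
(K(E_6,2),\Or_6^-(2)),\quad (K(E_7,2),\Sp_6(2)),\\
(K(E_8,2),\Sp_8(2)),\quad (V_{\sqrt2E_6}^+,2^6{:}\Or_6^-(2)),\quad
(V_{\sqrt2E_7}^+,2^6{:}\Sp_6(2)),\\
(\com(K(A_2,2),V_{\sqrt2E_8}^+),\Or_8^-(2)),\quad
(V_{\sqrt2E_8}^+,\Or_{10}^+(2)).
\end{gather*}
\end{mthm}

The proof in \cite{JLY2}, which is the only earlier one known to us, treats the
groups one family at a time. Its central case $F_n{:}\fs_n$ uses Zhu algebras,
characters of Weyl groups, fusion rules at central charge $1$, and the
representation theory and rationality of $V_L^+$. We replace these tools by one
identity. Suppose that $(V,G_V)$ is indecomposable and that each element of $E_V$
is non-orthogonal to $k$ others. Then
\[
 \Bigl(\frac k2+4\Bigr)L_0-\sum_{e\in E_V}(1-\sigma_e)=4\sum_{e\in E_V}N_e ,
\]
where $N_e$ measures the degree of a vector above the top of its
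$\la e\ra$-module. The proof has three steps.

\textbf{Step 1:} Let $J$ be an ideal with $J_2=0$ and with unitary quotient.
The right side of the identity is zero on the top level of $J$ and positive in all
smaller positive weights. Comparing eigenvalues of the class sum shows that the
top level of $J$ cannot be generated from smaller weights. Hence $J=0$.

\textbf{Step 2:} One relation in weight three excludes all the groups that are
not on Matsuo's list, and shows that the form on $V_2$ is non-degenerate.

\textbf{Step 3:} Let $K$ be the known unitary example with the same group as
$V$. Steps 1 and 2, applied to a diagonal subalgebra of $V\times K$, give
$V\cong K$.

\medskip
Beyond the basic theory of VOAs and of $L(\hf,0)$, we quote three things:
Miyamoto's description of a pair of Ising vectors; Hall's classification of
3-transposition groups of symplectic type, with the standard facts on their rank
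three graphs; and the description of the examples. All three are also inputs to
\cite{JLY2}. No result of \cite{JL,JLY1,JLY2} is assumed.

Several ingredients have precedents. The equality $N_e=0$ on top levels underlies
the Zhu algebra computations and trace estimates of \cite{JL,JLY1,JLY2}; the new
point is to use $N_e$ in every weight. Comparing a degree with a class sum of
reflections is familiar from the theory of Dunkl operators \cite{DJO}. The use of
the least eigenvalue of the graph is due to Matsuo, and the idea of excluding a
group by a linear relation coming from a subgroup is in \cite[Section 5]{JLY2}.
The diagonal subalgebra is borrowed from the isomorphism theorem for semisimple
Lie algebras \cite[Section 14.2]{Hu}.

Section \ref{sec:pre} contains the basic lemmas and recalls the groups and the
examples. Steps 1, 2 and 3 are carried out in Sections \ref{sec:high},
\ref{sec:two} and \ref{sec:class}, respectively.

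\section{Ising vectors of $\sigma$-type and their groups}\label{sec:pre}

\begin{nota}
Let $V$ be of OZ-type. For homogeneous $a$ we write
$Y(a,z)=\sum_n a_nz^{-n-\mathrm{wt}\,a}$, so that $a_n$ lowers weights by $n$.
For $a,b\in V_2$ we have $a_2b=(a|b)\vac$, and we put
\[
 a\cdot b=a_0b=b_0a\in V_2,\qquad a\wedge b=\hf(a_{-1}b-b_{-1}a)\in V_3 .
\]
A vector is \emph{singular} for a set of Ising vectors if it is killed by $e_n$
for all $e$ in the set and all $n>0$. It is enough to check $n=1,2$.
\end{nota}

Skew symmetry gives $a_{-1}b=a\wedge b+\hf L_{-1}(a\cdot b)$. The commutator
formula for $a,b\in V_2$ therefore reads
\begin{equation}\label{eq:comm}
 [a_m,b_n]=(a\wedge b)_{m+n}+\frac{m-n}2\,(a\cdot b)_{m+n}
 +\binom{m+1}3(a|b)\,\delta_{m+n,0}.
\end{equation}
In particular $[c_1,a_{-1}]=[c_0,a_0]+(c\cdot a)_0$ for $c\in V_2$. Apply this to
$b$, use $c_1b\in V_1=0$, and antisymmetrize in $a$ and $b$. The result is
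\begin{equation}\label{eq:lower}
 c_1(a\wedge b)=b\cdot(a\cdot c)-a\cdot(b\cdot c).
\end{equation}

\begin{lem}\label{lem:ising}
Let $e$ be an Ising vector and let $M$ be a direct sum of $\la e\ra$-modules
$L(\hf,0)$ and $L(\hf,\hf)$. Define the operator
$N_e=e_0-\frac14(1-\sigma_e)$ on $M$.
\begin{enumerate}
\item[\rm(1)] $N_e$ acts on the $\lambda$-eigenspace of $e_0$ as
$\lfloor\lambda\rfloor\ge0$. Its kernel is the space of vectors that are singular
for $e$.
\item[\rm(2)] If $e_0v=0$, then $\sigma_ev=v$ and $e_nv=0$ for all $n\ge-1$.
\item[\rm(3)] If $\sigma_ev=v$, then $e_{-1}v\in\sum_{n\ge2}e_{-n}M$.
\end{enumerate}
\end{lem}

\begin{proof}
On $L(\hf,h)$ we have $N_e=e_0-h$, which gives (1). Parts (2) and (3) hold because
$e_{-1}$ kills the vacuum of $L(\hf,0)$, and the part of $L(\hf,0)$ of positive
weight is $\sum_{n\ge2}e_{-n}L(\hf,0)$.
\end{proof}

\begin{prop}[{\cite{Mi}; see \cite[Proposition 3.3]{LSY}}]\label{prop:pair}
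Distinct $e,f\in E_V$ satisfy one of the following.
\begin{enumerate}
\item[\rm(1)] $(e|f)=0$ and $e\cdot f=0$.
\item[\rm(2)] $(e|f)=\frac1{32}$, $\sigma_ef=\sigma_fe$ and
$e\cdot f=\frac14(e+f-\sigma_ef)$.
\end{enumerate}
\end{prop}

\begin{df}
In case (2) we write $e\sim f$ and call $\{e,f,\sigma_ef\}$ a \emph{line}. A
subset $E\subset E_V$ is \emph{closed} if $\sigma_eE=E$ for all $e\in E$, and
\emph{connected} if the graph $(E,\sim)$ is connected. An \emph{isomorphism}
between two sets with lines is a bijection that preserves lines in both
directions.
\end{df}

Recall that $e\cdot e=2e$, $(e|e)=\frac14$, and
$\sigma_{se}=s\sigma_es^{-1}$ for every automorphism $s$. It follows that the
involutions of orthogonal vectors commute, and that those of a line
$\ell=\{e,f,g\}$ generate the symmetric group on $\ell$. The alternating sum over
this group is
\begin{equation}\label{eq:alt}
 \varepsilon_\ell=(1-\sigma_f-\sigma_g)(1-\sigma_e).
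\end{equation}
The vector $y=f+g-\frac14e$ satisfies $e\cdot y=0$. Hence $e_{-1}y=0$ by Lemma
\ref{lem:ising}(2), and so $e\wedge y=0$. By symmetry,
\begin{equation}\label{eq:cyc}
 e\wedge f=f\wedge g=g\wedge e .
\end{equation}

\begin{lem}\label{lem:finite}
The set $E_V$ is finite.
\end{lem}

\begin{proof}
Choose a basis of $\C E_V$ inside $E_V$. The inner products of an element of $E_V$
with the basis vectors lie in $\{0,\frac1{32},\frac14\}$. If they agree for $e$
and $f$, then $(e|f)=(e|e)=\frac14$, so $e=f$.
\end{proof}

The spanning set below is due to \cite{JL,JLY1}; see also \cite{Fe}. The first
half of the proof follows \cite{JLY1}, and the operator $N_e$ replaces the case
analysis that is used there for zero modes.

\begin{lem}\label{lem:span}
Let $W$ be a VOA of OZ-type, or the direct product of two such VOAs with the same
central charge. Let $E$ be a set of Ising vectors of $\sigma$-type in $W$ such
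that $\sigma_ef\in E$, $e_0f\in\C E$ and $e_2f\in\C\vac$ for all $e,f\in E$. Then
$\la E\ra$ is spanned by the vectors
\[
 e^1_{-n_1}\cdots e^r_{-n_r}\vac\qquad(r\ge0,\ e^i\in E,\ n_i>0).
\]
In particular, its subspaces of weight $0$, $1$ and $2$ are $\C\vac$, $0$ and
$\C E$.
\end{lem}

\begin{proof}
The span $S$ of these vectors is graded, and it is stable under each $\sigma_e$
and each $e_m$ with $m<0$. We show by induction on $h$ that $e_mS_h\subset S$ for
all $e\in E$ and $m\ge0$. This is clear for $h=0$.

Let $m,n>0$, $f\in E$ and $u\in S_{h-n}$. By \eqref{eq:comm}, applied in each
factor if $W$ is a product, we have modulo $\C u$
\[
 e_mf_{-n}u\equiv f_{-n}e_mu+e_0f_{m-n}u-f_{m-n}e_0u+m(e\cdot f)_{m-n}u .
\]
Every mode on the right acts on a vector of weight less than $h$. By induction
the right side lies in $S$, which settles the case $m>0$.

Now let $M$ be the $\la e\ra$-submodule generated by $\bigoplus_{j<h}S_j$. That
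subspace is stable under $e_m$ for $m\ge0$, so $M\subset S$ by the
Poincar\'e--Birkhoff--Witt theorem. By the case $m>0$, the image in $W/M$ of any
$v\in S_h$ is singular for $e$. Lemma \ref{lem:ising}(1) gives $N_ev\in M$, and
therefore $e_0v=N_ev+\frac14(v-\sigma_ev)\in S$.
\end{proof}

We shall work with pairs $(V,E)$ of the following kind.

\begin{cond}\label{cond}
$V$ is a VOA of OZ-type, and $E$ is a closed connected subset of $E_V$ with
$|E|>1$ and $V=\la E\ra$.
\end{cond}

For such a pair let $G$ be the group generated by the $\sigma_e$ with $e\in E$.
It acts faithfully on $E$, so it is finite. It is transitive on $E$ by
connectedness, so each $e\in E$ has the same number $k$ of neighbours and lies on
$k/2$ lines of $E$. Put
\[
 \kappa=\frac k2+4,\qquad C=\sum_{e\in E}(1-\sigma_e).
\]
The element $C$ is central in the group algebra of $G$.

\begin{lem}\label{lem:key}
Under Condition \ref{cond}, the conformal vector is
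$\w=\frac4\kappa\sum_{e\in E}e$, and
\begin{equation}\label{eq:key}
 \kappa L_0-C=4\sum_{e\in E}N_e .
\end{equation}
\end{lem}

\begin{proof}
Put $\w'=\frac4\kappa\sum_{e\in E}e$. For a line $\{e,f,g\}$ we have
$(f+g)\cdot e=\hf e$, so $\w'\cdot e=\frac4\kappa(2+\frac k4)e=2e$. Since
$V_2=\C E$ by Lemma \ref{lem:span}, we get $2\w=\w'\cdot\w=2\w'$. Now
\eqref{eq:key} follows from the definition of $N_e$.
\end{proof}

The next lemma corresponds to the fact that $\frac7{10}$ is not a highest weight
for $L(\frac7{10},0)$, which is how Corollary \ref{cor:symp} is obtained in
\cite{Ma,JLY1}. We prove it directly from \eqref{eq:comm}.

\begin{lem}\label{lem:sign}
Let $\ell\subset E_V$ be a line. If $u\in V$ is singular for $\ell$ and
$\sigma_xu=-u$ for all $x\in\ell$, then $u=0$.
\end{lem}

\begin{proof}
Write $\ell=\{e,f,g\}$ and let $w$ be the vector in \eqref{eq:cyc}. Lemma
\ref{lem:ising}(1) gives $x_0u=\hf u$ for $x\in\ell$. Thus $[e_n,f_0]u=0$ for
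$n\ge0$, and \eqref{eq:comm} yields $w_nu=0$ for $n\ge0$. Using \eqref{eq:comm}
again, we find for distinct $x,y\in\ell$ and $n>0$ that
\begin{equation}\label{eq:level}
 x_nx_{-1}u=\delta_{n,1}u,\qquad x_ny_{-1}u=\tfrac18\delta_{n,1}u .
\end{equation}
Hence $v=(f-g)_{-1}u$ is singular for $e$. It is also fixed by $\sigma_e$, so
$e_0v=0$. Since $e\wedge(f-g)=2w$ and $e\cdot(f-g)=\hf(f-g)$, this means
\[
 0=\hf v+[e_0,(f-g)_{-1}]u=\tfrac34v+2w_{-1}u .
\]
The vector $w$ is unchanged by cyclic permutations of $e,f,g$. Therefore
$(f-g)_{-1}u$, $(g-e)_{-1}u$ and $(e-f)_{-1}u$ are equal. Their sum is zero, so
$v=0$. Finally $0=f_1v=\frac78u$ by \eqref{eq:level}.
\end{proof}

By a \emph{3-transposition group} we mean a group with a generating conjugacy
class $I$ of involutions whose pairwise products have order at most $3$. The lines
of $I$ are the triples $\{s,t,sts\}$ with $st$ of order $3$. The group is \emph{of
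symplectic type} if any two distinct intersecting lines generate $\fs_4$.

\begin{cor}\label{cor:symp}
Under Condition \ref{cond}, $G$ is a center-free 3-transposition group of
symplectic type, and $e\mapsto\sigma_e$ is an isomorphism from $E$ onto its class.
\end{cor}

\begin{proof}
As in \cite{Ma}, suppose $\sigma_e=\sigma_{e'}$ and choose $f\sim e$. Then
$\sigma_{e'}$ moves $f$, so $f\sim e'$ and
$\sigma_fe=\sigma_ef=\sigma_{e'}f=\sigma_fe'$. Thus $e=e'$. It follows that a
central element of $G$ fixes $E$ pointwise and is trivial. By Proposition
\ref{prop:pair}, it remains only to check that $G$ is of symplectic type.

Let $\ell$ and $\ell'$ be distinct lines through $e$, and take
$x\in\ell'\setminus\ell$. For $y\in\ell$, the involution $\sigma_y$ negates
$u=\varepsilon_\ell x\in V_2$, so $(y|u)=0$. As $V_1=0$, the vector $u$ is singular
for $\ell$, and Lemma \ref{lem:sign} gives $u=0$. If $x$ were adjacent to all
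three points of $\ell$, we would have $(u|x)\ge\frac14-\frac3{32}>0$. So $x$ is
orthogonal to some $g\in\ell$. The involutions $\sigma_x,\sigma_e,\sigma_g$ are
distinct and satisfy the Coxeter relations of type $A_3$, so they generate
$\fs_4$.
\end{proof}

\begin{thm}[\cite{Ha1,Ha2}; see also \cite{Ma}]\label{thm:hall}
Every finite center-free 3-transposition group of symplectic type has the form
$F^m{:}H$ with $m\ge0$, where $H$ is one of
\[
 \fs_3,\quad \fs_n\ (n\ge5),\quad \Sp_{2n}(2)\ (n\ge3),\quad
 \Or_{2n}^-(2)\ (n\ge3),\quad \Or_{2n}^+(2)\ (n\ge4),
\]
$F$ is the natural $\F_2H$-module, and the class is the one that contains the
transvections of $H$.
\end{thm}

Write $P(H)$ for the class of $H$. For $\fs_n$ it consists of the transpositions.
For the symplectic and orthogonal groups we identify it with the set of non-zero,
respectively non-singular, vectors of $F$; the lines are then the triples
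$\{x,y,x+y\}$ with $x$ and $y$ not perpendicular. For any set $P$ with three-point
lines, put
\[
 P[m]=P\times\F_2^m,\quad\text{with lines }\{(x,s),(y,t),(z,s+t)\}
 \text{ for each line }\{x,y,z\}\text{ of }P .
\]
The class of $F^m{:}H$ is $P(H)[m]$. Here $(x,s)$ stands for the product of
$x\otimes s\in F\otimes\F_2^m$ and the transvection with center $x$, and $H$ acts
on the first coordinate.

\subsection{Examples satisfying Condition \ref{cond}}\label{sec:ex}

Let $R$ be an irreducible root lattice. We construct the lattice VOA
$V_{\sqrt2R}$ with the trivial cocycle, and $V_{\sqrt2R}^+$ denotes the subalgebra
fixed by the standard lift of $-1$. Each pair $\pm\alpha$ of roots gives two Ising
vectors of $\sigma$-type,
\[
 w^\pm(\alpha)=\tfrac18\alpha_{-1}^2\vac
 \pm\tfrac14\bigl(e^{\sqrt2\alpha}+e^{-\sqrt2\alpha}\bigr)\in V_{\sqrt2R}^+ .
\]
The lines among them are the triples
$\{w^\epsilon(\alpha),w^{\delta}(\beta),w^{-\epsilon\delta}(\alpha+\beta)\}$ with
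$(\alpha|\beta)=-1$ \cite{DLMN}. So the $w^-(\alpha)$ form a copy of the class
$P_R$ of reflections in the Weyl group, and all the $w^\pm(\alpha)$ together form
$P_R[1]$. Note that $P_{D_n}\cong P_{A_{n-1}}[1]$ and $P_{A_3}\cong P_{A_2}[1]$;
in particular $F_4^m{:}\fs_4=F_3^{m+1}{:}\fs_3$.

Let $\mathfrak g$ be the simple Lie algebra of type $R$. By definition $K(R,2)$ is
the commutant of the Heisenberg subalgebra in the simple affine VOA
$L_{\hat{\mathfrak g}}(2,0)$. It is isomorphic to the subalgebra generated by the
$w^-(\alpha)$, by the following computation, which is also made in \cite{JLY2}.
According to \cite{DW}, $K(R,2)$ is generated by the conformal vectors of the
copies of $K(A_1,2)\cong L(\hf,0)$ attached to the roots. Embed
$L_{\hat{\mathfrak g}}(2,0)$ diagonally in $V_R\otimes V_R$, using a
bimultiplicative cocycle for which $e^\alpha,\alpha,-e^{-\alpha}$ is an
$\mathfrak{sl}_2$-triple. The Sugawara formula gives the conformal vector attached
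to $\alpha$ as
\[
 \tfrac1{16}(\alpha,-\alpha)_{-1}^2\vac
 -\tfrac14\bigl(e^{\alpha}\otimes e^{-\alpha}+e^{-\alpha}\otimes e^{\alpha}\bigr).
\]
This is $w^-(\alpha)$ for the lattice
$\{(\beta,-\beta)\mid\beta\in R\}\cong\sqrt2R$, on which the product cocycle is
trivial.

Table 1 lists the known examples, where $\com$ denotes the commutant.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c}
\begin{array}{|c|c|c|}\hline
K & E' & \text{group}\\ \hline
K(A_n,2)\ (n\ge2) & \{w^-(\alpha)\} & \fs_{n+1}\\
K(E_n,2)\ (n=6,7,8) & \{w^-(\alpha)\} & \Or_6^-(2),\ \Sp_6(2),\ \Or_8^+(2)\\
V_{\sqrt2A_n}^+\ (n\ge2) & \{w^\pm(\alpha)\} & F_{n+1}{:}\fs_{n+1}\\
V_{\sqrt2D_n}^+\ (n\ge4) & \{w^\pm(\alpha)\} & F_n^2{:}\fs_n\\
V_{\sqrt2E_n}^+\ (n=6,7,8) & \{w^\pm(\alpha)\} &
 2^6{:}\Or_6^-(2),\ 2^6{:}\Sp_6(2),\ 2^8{:}\Or_8^+(2)\\
\com(K(A_2,2),V_{\sqrt2E_8}^+) & E_K\ (136\text{ vectors}) & \Or_8^-(2)\\
K(E_8,2) & E_K\ (255\text{ vectors}) & \Sp_8(2)\\
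V_{\sqrt2E_8}^+ & E_K\ (496\text{ vectors}) & \Or_{10}^+(2)\\ \hline
\end{array}\\
\text{Table 1: The examples}
\end{array}
\]

\begin{prop}[\cite{DLMN,FLM,G,LSY,Ma}]\label{prop:ex}
Each pair $(K,E')$ in Table 1 satisfies Condition \ref{cond}, with the
3-transposition group shown. The set $E'$ lies in the standard compact real form
of the ambient VOA $V_{\sqrt2R}^+$. One has $E'=E_K$, except for the entries with
groups $\Or_8^+(2)$ and $2^8{:}\Or_8^+(2)$.
\end{prop}

The groups are identified in \cite{G,Ma}, and the Ising vectors are classified in
\cite{LSY}, whose Section 6.2 treats the commutant. For the compact real form see
also \cite{DL}. Since $E'$ generates $K$, it generates over $\R$ a compact real
form of $K$. Extending the bilinear form sesquilinearly, we obtain a positive
definite Hermitian form on $K$ in which $e_n$ is adjoint to $e_{-n}$ for all
$e\in E'$.

\section{Simplicity above weight two}\label{sec:high}

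The following theorem is the main step. Its proof does not use the classification
of the groups.

\begin{thm}\label{thm:high}
Let $(V,E)$ satisfy Condition \ref{cond}, and let $J$ be a proper ideal of $V$
with $J_2=0$. Suppose that $V/J$ has a positive definite Hermitian form in which
$e_n$ is adjoint to $e_{-n}$ for all $e\in E$ and $n\in\Z$. Then $J=0$ and $V$ is
simple.
\end{thm}

\begin{proof}
Put $K=V/J$. Since $J$ is an $\la e\ra$-submodule for each $e\in E$, the group $G$
acts on $J$ and on $K$. Let $n>0$. By Lemma \ref{lem:span}, a vector of $K_n$ that
is singular for $E$ is orthogonal to $K_n$, and hence is zero. So $K$ is simple,
because the top level of a non-zero proper ideal would consist of such vectors.
By Lemma \ref{lem:ising}(1), the operators $N_e$ are positive semidefinite on
$K_n$ and have no common kernel, so their sum is positive definite. By
\eqref{eq:key},
\begin{equation}\label{eq:bound}
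 \text{every eigenvalue of $C$ on $K_n$ is less than $\kappa n$}\qquad(n>0).
\end{equation}
On $K_0$ we have $C=0$.

Suppose that $J\ne0$, and let $h\ge3$ be its lowest weight. Then $V_n\cong K_n$ as
$G$-modules for $n<h$. The vectors of $J_h$ are singular for $E$, so
\eqref{eq:key} gives
\begin{equation}\label{eq:top}
 C=\kappa h\quad\text{on }J_h .
\end{equation}
Choose a $G$-invariant inner product on each $V_n$. Every $1-\sigma_f$ is then
positive semidefinite, and the orthogonal projection $p:V_h\to J_h$ commutes with
$G$. We shall show that $p(e_{-n}V_{h-n})=0$ for all $e\in E$ and $1\le n\le h$.
By Lemma \ref{lem:span} this forces $p=0$, which is a contradiction.

\medskip\noindent\textbf{Case 1: $n\ge2$.}
Consider the $G$-homomorphism
\[
 V_2\otimes V_{h-n}\longrightarrow J_h,\qquad a\otimes v\longmapsto p(a_{-n}v).
\]
For $\sigma=\sigma_f$ we have
\[
 1-\sigma\otimes\sigma\ \le\ (1-\sigma)\otimes1+1\otimes(1-\sigma),
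\]
since the difference is $(1-\sigma)\otimes(1-\sigma)$. Sum over $f\in E$ and apply
\eqref{eq:bound} to the two factors. We find that every eigenvalue of $C$ on
$V_2\otimes V_{h-n}$ is less than $2\kappa+\kappa(h-n)\le\kappa h$. By
\eqref{eq:top} the homomorphism is zero.

\medskip\noindent\textbf{Case 2: $n=1$.}
Fix $e\in E$ and put $\varphi=p\,e_{-1}:V_{h-1}\to J_h$. This map commutes with
every element of $G$ that fixes $e$. In particular it commutes with $\sigma_e$ and
with
\[
 C_e=C-\sum_{f\in E,\ f\sim e}(1-\sigma_f).
\]
By Lemma \ref{lem:ising}(3) and Case 1, $\varphi$ kills the vectors fixed by
$\sigma_e$. Hence every $u$ in its image satisfies $\sigma_eu=-u$.

Let $\ell=\{e,f,g\}$ be a line of $E$. The vector $\varepsilon_\ell u$ lies in
$J_h$, so it is singular, and it vanishes by Lemma \ref{lem:sign}. By
\eqref{eq:alt} this says that $(\sigma_f+\sigma_g)u=u$, that is,
$(1-\sigma_f)u+(1-\sigma_g)u=u$. Summing over the $k/2$ lines through $e$ and
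using \eqref{eq:top}, we obtain
\[
 C_eu=\Bigl(\kappa h-\frac k2\Bigr)u=\bigl(\kappa(h-1)+4\bigr)u .
\]
On $V_{h-1}$, however, $C_e\le C\le\kappa(h-1)$ by \eqref{eq:bound}. Therefore
$\varphi=0$.
\end{proof}

\section{Non-degeneracy in weight two}\label{sec:two}

Let $T=P(\fs_3)$ be a single line. The set $T[m]$ is the union of three fibres
over the points of $T$, and each fibre consists of $2^m$ pairwise non-adjacent
points.

\begin{lem}\label{lem:frames}
Let $V$ be of OZ-type, and suppose that a closed subset of $E_V$ is isomorphic to
$T[m]$ with $m\ge3$. Then $m=3$, and the three fibres have the same sum in $V_2$.
\end{lem}

\begin{proof}
We first allow any $m\ge2$. Let $X,Y,Z$ be the fibres and $a,b,c$ their sums.
Adding \eqref{eq:cyc} over all lines gives
\[
 w:=a\wedge b=b\wedge c=c\wedge a .
\]
For $x\in X$ the involution $\sigma_x$ exchanges $b$ and $c$, so $\sigma_xw=-w$.
Proposition \ref{prop:pair} gives
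\[
 a\cdot x=2x,\qquad b\cdot x=\tfrac14(2^mx+b-c),\qquad
 a\cdot(b-c)=2^{m-1}(b-c).
\]
Substituting these in \eqref{eq:lower}, we get
\begin{equation}\label{eq:frames}
 x_1w=\tfrac14(2-2^{m-1})(b-c).
\end{equation}
Also $x_2w\in V_1=0$. The corresponding statements hold for the points of $Y$ and
$Z$. If $m=2$, then $w$ is singular for $X\cup Y\cup Z$, and Lemma \ref{lem:sign}
shows that $w=0$.

Now let $m\ge3$. Partition each fibre into the cosets of a fixed two-dimensional
subspace of $\F_2^m$. Any coset in $X$ and any coset in $Y$ are two of the fibres
of a closed subset isomorphic to $T[2]$. By the case $m=2$ and bilinearity,
$w=a\wedge b=0$. Thus $b=c$ by \eqref{eq:frames}, and likewise $a=b$. For $y\in Y$
we obtain $\frac14=(b|y)=(c|y)=2^m/32$, so $m=3$.
\end{proof}

We use the following standard facts about the groups $H$ of Theorem
\ref{thm:hall}; see \cite[Section 6]{HS}. The action of $H$ on $P(H)$ has rank
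three, or rank two if $H=\fs_3$. The distinct eigenvalues of the adjacency matrix
of $P(H)$ are given in Table 2. Only one of them is negative, and we write it as
$-2^{d(H)}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c}
\begin{array}{|c|c|c|}\hline
H & \text{eigenvalues} & d(H)\\ \hline
\fs_3 & 2,\ -1 & 0\\
\fs_n\ (n\ge5) & 2(n-2),\ n-4,\ -2 & 1\\
\Sp_{2n}(2) & 2^{2n-1},\ 2^{n-1},\ -2^{n-1} & n-1\\
\Or_{2n}^-(2) & 2^{2n-2}+2^{n-1},\ 2^{n-2},\ -2^{n-1} & n-1\\
\Or_{2n}^+(2) & 2^{2n-2}-2^{n-1},\ 2^{n-1},\ -2^{n-2} & n-2\\ \hline
\end{array}\\
\text{Table 2: Eigenvalues of the graphs}
\end{array}
\]
A transitive permutation module has at most as many irreducible summands as its
rank. Hence every eigenspace is an irreducible $H$-module.

\begin{thm}\label{thm:two}
Let $(V,E)$ satisfy Condition \ref{cond}. Then $E$ is isomorphic to one of the
sets $E'$ in Table 1, and the bilinear form on $V_2$ is non-degenerate.
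\end{thm}

\begin{proof}
By Corollary \ref{cor:symp} and Theorem \ref{thm:hall}, $G=F^m{:}H$ and
$E\cong P(H)[m]$. Put $d=d(H)+m$.

The set $P(H)$ contains a closed copy of $T[d(H)]$. This is trivial for $\fs_3$,
and for $\fs_n$ we take the transpositions of $\fs_4$. In the other cases we take
$\ell+U$, where $\ell$ is a line and $U$ is a maximal totally isotropic,
respectively totally singular, subspace of $\ell^\perp\subset F$. Indeed
$\ell^\perp$ is non-degenerate of dimension $2n-2$, and in the orthogonal case its
type is opposite to that of $F$, so $\dim U=d(H)$.

Consequently $E$ contains a closed copy of $T[d]$, and Lemma \ref{lem:frames}
gives $d\le3$. By Table 2 the remaining possibilities are
\begin{align*}
 &m\le3\ \text{ for }\fs_3, &&m\le1\ \text{ for }\Or_6^-(2),\ \Sp_6(2),\ \Or_8^+(2),\\
 &m\le2\ \text{ for }\fs_n\ (n\ge5), &&m=0\ \text{ for }\Or_8^-(2),\ \Sp_8(2),\ \Or_{10}^+(2).
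\end{align*}
These are exactly the groups of Table 1.

By Lemma \ref{lem:span}, the natural $G$-homomorphism $\rho$ from the permutation
module $\C^E$ to $V_2$ is surjective. The Gram matrix of $E$ is $\frac1{32}(8+A)$,
where $A$ is the adjacency matrix of $E$. Put $Q=\ker(8+A)$. Then
$\ker\rho\subset Q$, and $\rho(Q)$ is the radical of the form on $V_2$. The matrix
$A$ is the tensor product of the adjacency matrix of $P(H)$ with the all-ones
matrix of size $2^m$. So its only negative eigenvalue is $-2^d$, and the
corresponding eigenspace is irreducible under $H$. If $d<3$, then $Q=0$. If $d=3$,
then $Q$ is irreducible and $\ker\rho\ne0$ by Lemma \ref{lem:frames}, so
$\ker\rho=Q$. In both cases $\rho(Q)=0$.
\end{proof}

\section{Classification}\label{sec:class}

\begin{thm}\label{thm:class}
Let $(V,E)$ satisfy Condition \ref{cond}. Then there are a pair $(K,E')$ in Table
1 and an isomorphism of VOAs $V\cong K$ that carries $E$ onto $E'$. Moreover $V$
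is simple, and $E$ generates over $\R$ a compact real form of $V$.
\end{thm}

\begin{proof}
Theorem \ref{thm:two} provides a pair $(K,E')$ and an isomorphism
$\theta:E\to E'$. By Proposition \ref{prop:pair}, the inner products, the products
and the involutions on the two sets are given by the same formulas. By Lemma
\ref{lem:key} so are the conformal vectors, and hence $V$ and $K$ have the same
central charge. In the direct product $V\times K$ put
\[
 \hat E=\{(e,\theta e)\mid e\in E\},\qquad D=\la\hat E\ra .
\]
Each $(e,\theta e)$ is an Ising vector of $\sigma$-type, with involution
$(\sigma_e,\sigma_{\theta e})$. The set $\hat E$ satisfies the hypotheses of Lemma
\ref{lem:span}, and its span contains the conformal vector of $V\times K$. Hence
$D$ is a VOA of OZ-type and $(D,\hat E)$ satisfies Condition \ref{cond}.

The projections $D\to V$ and $D\to K$ are surjective homomorphisms. The second
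preserves the form in weight two, and the form on $D_2$ is non-degenerate by
Theorem \ref{thm:two}. So its kernel $J$ has $J_2=0$. The quotient $D/J\cong K$
carries the Hermitian form of Section \ref{sec:ex}. By Theorem \ref{thm:high},
$D$ is simple. Both projections are therefore isomorphisms, and together they send
$e$ to $\theta e$. The compact real form is transported from $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G_V$ acts faithfully on $E_V$, so it is finite by Lemma
\ref{lem:finite}.

Let $E^1,\dots,E^r$ be the connected components of $E_V$. They are closed, and the
subalgebras $V^i=\la E^i\ra$ commute with one another by Proposition
\ref{prop:pair} and Lemma \ref{lem:ising}(2). By Lemma \ref{lem:span} we can write
$\w=\sum_i\w^i$ with $\w^i\in\C E^i$. For $j\ne i$ and $n\ge-1$ the operator
$\w^j_n$ kills $V^i$, so $V^i$ is a VOA of OZ-type with conformal vector $\w^i$.
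Either $|E^i|=1$ and $V^i\cong L(\hf,0)$, or $(V^i,E^i)$ satisfies Condition
\ref{cond} and Theorem \ref{thm:class} applies. In both cases $V^i$ is simple and
$E^i$ generates a compact real form of it. A tensor product of simple VOAs is
simple \cite{FHL}, so the natural surjection $V^1\otimes\dots\otimes V^r\to V$ is
an isomorphism. Thus $V$ is simple. The real subalgebra generated by $E_V$ is the
tensor product of the compact real forms of the $V^i$, and so it is a compact real
form of $V$.

Suppose now that $(V,G_V)$ is indecomposable. If $|E_V|=1$, the pair is
$(K(A_1,2),1)$. Otherwise Theorem \ref{thm:class}, applied with $E=E_V$,
identifies it with an entry of Table 1 for which $E'=E_K$. By Proposition
\ref{prop:ex}, these entries are precisely the remaining pairs in Theorem
\ref{thm:main}, and each of them occurs.
\end{proof}

\small
\begin{thebibliography}{DLMN}

\bibitem[DJO]{DJO} C.~F. Dunkl, M.~F.~E. de Jeu and E.~M. Opdam, Singular
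polynomials for finite reflection groups, \emph{Trans. Amer. Math. Soc.}
\textbf{346} (1994), 237--256.

\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras,
\emph{J. Algebra} \textbf{397} (2014), 252--277.

\bibitem[DLMN]{DLMN} C. Dong, H. Li, G. Mason and S.~P. Norton, Associative
subalgebras of the Griess algebra and related topics, in \emph{The Monster and Lie
Algebras}, de Gruyter, 1998, 27--42.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro
algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56}, II
(1994), 295--316.

\bibitem[DW]{DW} C. Dong and Q. Wang, The structure of parafermion vertex operator
algebras: general case, \emph{Comm. Math. Phys.} \textbf{299} (2010), 783--792.

\bibitem[Fe]{Fe} R. Feng, A class of vertex operator algebras generated by
Virasoro vectors, arXiv:2510.09397.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
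approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.}
\textbf{104} (1993).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[G]{G} R.~L. Griess, Jr., A vertex operator algebra related to $E_8$ with
automorphism group $O^+(10,2)$, in \emph{The Monster and Lie Algebras}, de
Gruyter, 1998, 43--58.

\bibitem[Ha1]{Ha1} J.~I. Hall, Graphs, geometry, 3-transpositions, and symplectic
$\F_2$-transvection groups, \emph{Proc. London Math. Soc.} \textbf{58} (1989),
89--111.

\bibitem[Ha2]{Ha2} J.~I. Hall, Some 3-transposition groups with normal
2-subgroups, \emph{Proc. London Math. Soc.} \textbf{58} (1989), 112--136.

\bibitem[HS]{HS} J.~I. Hall and S. Shpectorov, The spectra of finite
3-transposition groups, \emph{Arab. J. Math.} \textbf{10} (2021), 611--638.

\bibitem[Hu]{Hu} J.~E. Humphreys, \emph{Introduction to Lie Algebras and
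Representation Theory}, Springer, 1972.

\bibitem[JL]{JL} C. Jiang and Z. Lin, The commutant of
$L_{\widehat{\mathfrak{sl}}_2}(n,0)$ in the vertex operator algebra
$L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes n}$, \emph{Adv. Math.} \textbf{301}
(2016), 227--257.

\bibitem[JLY1]{JLY1} C. Jiang, C.~H. Lam and H. Yamauchi, Vertex operator algebras
generated by Ising vectors of $\sigma$-type, \emph{Math. Z.} \textbf{293} (2019),
425--442.

\bibitem[JLY2]{JLY2} C. Jiang, C.~H. Lam and H. Yamauchi, The classification of
vertex operator algebras of OZ-type generated by Ising vectors of $\sigma$-type,
arXiv:2312.09713.

\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator
algebras, \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[LSY]{LSY} C.~H. Lam, S. Sakuma and H. Yamauchi, Ising vectors and
automorphism groups of commutant subalgebras related to root systems,
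\emph{Math. Z.} \textbf{255} (2007), 597--626; arXiv:math/0507371.

\bibitem[Ma]{Ma} A. Matsuo, 3-transposition groups of symplectic type and vertex
operator algebras, \emph{J. Math. Soc. Japan} \textbf{57} (2005), 639--649;
longer version, arXiv:math/0311400.

\bibitem[Mi]{Mi} M. Miyamoto, Griess algebras and conformal vectors in vertex
operator algebras, \emph{J. Algebra} \textbf{179} (1996), 523--548.

\end{thebibliography}
\end{document}
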